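\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Mr}{\mathscr{M}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}

\begin{document}
\title{Broadcast Channels with More Than Two Deterministic Channel State Components: Capacity Region and the Limits of Marton Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
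We study two-receiver broadcast channels in which each receiver observes a randomly selected function of the input and knows which function was selected. Kim and El Gamal proved that Marton coding is optimal for two functions and asked what happens with more. We find the capacity region for any number of functions, provided that two of them are arbitrary and the others form a chain of common refinements. We then show that no other assumption on the refinement order guarantees that Marton coding is optimal. In particular, we give a deterministic broadcast channel followed by erasures whose $k$-letter Marton region is strictly smaller than its capacity region for \emph{every} $k$. With five linear functions, the gap between Marton's region and capacity is unbounded. With unrestricted functions, the problem is as hard as the general broadcast channel problem.
\end{abstract}

\section{Introduction}
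A 2-receiver \emph{broadcast channel with deterministic channel states} (BC-DCS) consists of a finite input alphabet $\Xc$, functions $f_1,\dots,f_m$ on $\Xc$ called its \emph{components}, and two pmfs $p_1,p_2$ on $[1:m]$. Its outputs are
\[
Y_j=f_{S_j}(X),\qquad S_j\sim p_j,\qquad j=1,2.
\]
The states are i.i.d.\ over time and independent of the input, and $S_j$ is known only to receiver $j$. We abbreviate $f_i(X)$ to $f_i$, and write $f\preceq g$ if $f$ is a function of $g$. We call a BC-DCS with $m\ge2$ \emph{forked} if
\begin{equation}\label{fork}
f_1,f_2\preceq f_3\preceq f_4\preceq\dots\preceq f_m .
\end{equation}
No relation between $f_1$ and $f_2$ is assumed, so every channel with two components is forked.

\begin{example}[Blackwell channel with a clear state]\label{ex:bw}
Let $\Xc=\{0,1,2\}$, $f_1=1\{X\ne0\}$, $f_2=1\{X=1\}$, and $f_3=X$. Each receiver sees one of the two outputs of the Blackwell channel, or both.
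\end{example}

The sender has a common message of rate $R_0$ and private messages of rates $R_1,R_2$. The capacity region $\Cr$ is that of the discrete memoryless broadcast channel (DM-BC) with outputs $(Y_1,S_1)$ and $(Y_2,S_2)$; see~\cite{NIT}. It depends only on the marginal channels, so we take $S_1$ and $S_2$ independent. Every information quantity that involves an output is conditioned on the states, and we omit this from the notation. Logarithms are binary unless stated otherwise, $\bar t=1-t$, and $H_b$ is the binary entropy function.

Put $\mu(W)=\min\{I(W;Y_1),I(W;Y_2)\}$. Marton's inner bound~\cite{Marton,NIT} is the closure $\Mr_1$ of the set of nonnegative triples with
\begin{equation}\label{marton}
\begin{aligned}
R_0&\le\mu(W),\qquad R_0+R_1\le I(U,W;Y_1),\qquad R_0+R_2\le I(V,W;Y_2),\\
R_0+R_1+R_2&\le\mu(W)+I(U;Y_1|W)+I(V;Y_2|W)-I(U;V|W)
\end{aligned}
\end{equation}
for some $p(u,v,w,x)$ on finite sets. The region is convex, since $W$ can include a time-sharing variable. Applying~\eqref{marton} to blocks of $k$ channel uses and dividing the rates by $k$ gives the $k$-letter region $\Mr_k\subseteq\Cr$.

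Kim and El Gamal~\cite{KE14} showed that Marton coding achieves the private message capacity region when $m=2$. They left open the cases of a common message and of more than two components. They settled the first in~\cite{KE15}, where they also treated certain noisy components, including three binary erasure or binary symmetric components. Earlier, Tse and Yates~\cite{TY} found the capacity region of the layered erasure channel, which is the BC-DCS whose components are the prefixes of a binary vector.

For general DM-BCs, Huang, Liu, and Liu~\cite{HLL} recently proved that $\Mr_1\ne\Cr$ can occur. As in the earlier work~\cite{NXY} on the interference channel, they compare one letter with two. They start from an input-constrained channel with a two-letter gain of about $3\times10^{-6}$ nats, certified by computer, and their explicit unconstrained example has $3\cdot2^{2000000}$ inputs. Their theorem leaves open whether some fixed number of letters always suffices, whether each channel has its own sufficient number, and whether $\Mr_1$ is always within a constant of capacity.

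This paper addresses the second question of~\cite{KE14}. The results are as follows.
\begin{itemize}
\item We determine the capacity region of every forked BC-DCS (Theorem~\ref{thm:cap}). This contains the theorems on deterministic components in~\cite{KE14,KE15} and the layered erasure theorem of~\cite{TY}.
\item We give one channel, with three components and 160 inputs, such that $\Mr_k\ne\Cr$ for all $k$ (Theorem~\ref{thm:three}). It follows that~\eqref{fork} is exactly the order condition that guarantees the optimality of Marton coding (Corollary~\ref{cor}).
\item We give a channel with five linear components over any finite field $\F$ on which $\Mr_1$ misses capacity by a constant multiple of $\log|\F|$ (Theorem~\ref{thm:linear}). Together with Theorem~\ref{thm:three}, this answers the three questions above in the negative. Neither proof needs a computer.
\item We show that every DM-BC can be approximated by BC-DCSs, with an explicit error in the normalized capacity region (Theorem~\ref{thm:univ}).
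\end{itemize}

\section{Capacity Region of the Forked BC-DCS}\label{sec:cap}
Assume~\eqref{fork}. Given an auxiliary random variable $T$, divide the information in the components into the \emph{layers}
\begin{gather*}
h_0(T)=I(f_1;f_2|T),\qquad h_1(T)=H(f_1|f_2,T),\qquad h_2(T)=H(f_2|f_1,T),\\
h_i(T)=H(f_i|f_1,\dots,f_{i-1},T),\qquad i\in[3:m].
\end{gather*}
Then $H(f_1|T)=h_0+h_1$, $H(f_2|T)=h_0+h_2$, and $H(f_i|T)=h_0+\dots+h_i$ for $i\ge3$. Therefore
\begin{equation}\label{layers}
H(Y_j|T)=\sum_{i=0}^m\pi_{ji}h_i(T),
\end{equation}
where $\pi_{j0}=1$, $\pi_{j1}=1-p_j(2)$, $\pi_{j2}=1-p_j(1)$, and $\pi_{ji}=\Pb\{S_j\ge i\}$ for $i\ge3$. Call a partition $(\Dc_1,\Dc_2)$ of $[0:m]$ \emph{admissible} if the part that contains $0$ also contains $1$ or $2$. One part may be empty.

\begin{theorem}\label{thm:cap}
The capacity region of a forked BC-DCS equals $\Mr_1$. It is the convex hull of the set of nonnegative triples such that
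\begin{equation}\label{region}
\begin{aligned}
R_0&\le\mu(W),\\
R_0+R_j&\le\mu(W)+\rho_j,\qquad j=1,2,\\
R_0+R_1+R_2&\le\mu(W)+\rho_1+\rho_2,
\end{aligned}
\qquad\text{where }\rho_j=\sum_{i\in\Dc_j}\pi_{ji}h_i(W),
\end{equation}
for some admissible partition and some $p(w,x)$ with $|\mathcal W|\le|\Xc|+3$.
\end{theorem}

The converse is in Section~\ref{sec:conv}.

\begin{proof}[Proof of achievability]
Fix $p(w,x)$ and an admissible partition. By the functional representation lemma~\cite{NIT}, we can generate $(W,X)$ as follows. Draw $(W,f_1,f_2)$. For $i=3,\dots,m$, compute $f_i$ as a function of $(W,f_1,\dots,f_{i-1})$ and a fresh independent random variable $E_i$. Finally, draw $X$ given $(W,f_1,\dots,f_m)$.

Let $U_j$ consist of the $f_i$ with $i\in\Dc_j\cap\{1,2\}$ and the $E_i$ with $i\in\Dc_j\cap[3:m]$. For $i\ge1$, the independence of the $E_i$ gives
\[
h_i(W,U_j)=\begin{cases}0&\text{if }i\in\Dc_j,\\ h_i(W)&\text{if }i\notin\Dc_j.\end{cases}
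\]
Also, $h_0(W,U_j)=0$ if $\Dc_j$ meets $\{1,2\}$, and $h_0(W,U_j)=h_0(W)$ otherwise.

Suppose that $1$ and $2$ are in the same part. Then $0$ is in that part too, so~\eqref{layers} gives $I(U_j;Y_j|W)=\rho_j$ for both $j$, and $I(U_1;U_2|W)=0$. Suppose instead that they are in different parts. Then $I(U_j;Y_j|W)$ equals $\rho_j$ if $0\in\Dc_j$ and $\rho_j+h_0(W)$ otherwise, and $I(U_1;U_2|W)=h_0(W)$. In both cases~\eqref{region} implies~\eqref{marton} with $(U,V)=(U_1,U_2)$.
\end{proof}

For private messages, the auxiliary $W$ can often be dropped.

\begin{proposition}\label{prop:private}
Suppose that a forked BC-DCS has $(p_1(1)-p_2(1))(p_1(2)-p_2(2))\le0$. Then for all $\lambda_1,\lambda_2\ge0$,
\[
\max_{(0,R_1,R_2)\in\Cr}\lambda_1R_1+\lambda_2R_2=\max_{p(x)}\sum_{i=0}^m\max\{\lambda_1\pi_{1i},\lambda_2\pi_{2i}\}\,h_i(\emptyset).
\]
\end{proposition}

This is also proved in Section~\ref{sec:conv}. The hypothesis always holds when $m=2$, which gives the theorem of~\cite{KE14}. It also holds for an arbitrary chain of components, on taking $f_2=f_1$ and $p_1(2)=p_2(2)=0$. When the chain consists of the prefixes of a binary vector, the formula becomes the rule of Tse and Yates~\cite{TY}, which gives each level to the receiver with the larger weighted probability of seeing it.

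\smallskip
\noindent\textbf{Example~\ref{ex:bw} (continued).}
Let $\alpha_x=\Pb\{X=x\}$. The layers are
\[
h_1=\bar\alpha_1H_b(\alpha_0/\bar\alpha_1),\qquad h_2=\bar\alpha_0H_b(\alpha_1/\bar\alpha_0),\qquad h_0=H_b(\alpha_0)-h_1,\qquad h_3=0.
\]
Suppose that $p_1(1)\ge p_2(1)$ and $p_1(2)\le p_2(2)$. By Proposition~\ref{prop:private}, the private message capacity region is the convex hull of the two single-user capacity points and the pentagons
\[
R_1\le h_0+\pi_{11}h_1,\qquad R_2\le h_0+\pi_{22}h_2,\qquad R_1+R_2\le h_0+\pi_{11}h_1+\pi_{22}h_2 .
\]

\section{Proof of the Converse}\label{sec:conv}
Following~\cite{KE14,KE15}, we compare weighted sums of rates with a known outer bound. By the UVW bound~\cite{Nair}, every achievable triple satisfies
\begin{align*}
R_0&\le\mu(W),\\
R_0+R_1&\le\mu(W)+I(U;Y_1|W),\\
R_0+R_1+R_2&\le\mu(W)+I(U;Y_1|W)+I(X;Y_2|U,W)
\end{align*}
for some $p(u,w,x)$. The same holds with the receivers exchanged. Let $\lambda_0\ge0$, $\lambda_1\ge\lambda_2\ge0$, and $\lambda=\max\{\lambda_0,\lambda_1\}$. Adding the three inequalities with weights $\lambda-\lambda_1$, $\lambda_1-\lambda_2$, and $\lambda_2$ gives, for any BC-DCS,
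\begin{equation}\label{outer}
\lambda_0R_0+\lambda_1R_1+\lambda_2R_2\le\lambda\mu(W)+\lambda_1I(U;Y_1|W)+\lambda_2H(Y_2|U,W).
\end{equation}

The cardinality bound in Theorem~\ref{thm:cap} loses nothing, by the support lemma~\cite{NIT} applied to $p(x)$, $H(Y_1|W)$, $H(Y_2|W)$, $\rho_1$, and $\rho_2$. The region in the theorem is thus compact, convex, and closed under decreasing the rates, so it is determined by its weighted sums with nonnegative weights. By symmetry we may assume $\lambda_1\ge\lambda_2$. The region contains $(\mu,\rho_1,\rho_2)$ and $(0,\mu+\rho_1,\rho_2)$. Hence it suffices to bound the right side of~\eqref{outer} by
\begin{equation}\label{target}
\lambda\mu+\lambda_1\rho_1+\lambda_2\rho_2
\end{equation}
for some auxiliary and some admissible partition.

By~\eqref{layers}, the right side of~\eqref{outer} equals $\lambda\mu(W)+\sum_{i=0}^m t_i$, where
\[
t_i=\lambda_1\pi_{1i}\big(h_i(W)-h_i(W,U)\big)+\lambda_2\pi_{2i}h_i(W,U).
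\]
For $i\ge1$ we have $0\le h_i(W,U)\le h_i(W)$. For $i=0$ we have $h_0(W,U)\ge0$, and its coefficient is $\lambda_2-\lambda_1\le0$. So for all $i$,
\begin{equation}\label{ti}
t_i\le\max\{\lambda_1\pi_{1i},\lambda_2\pi_{2i}\}\,h_i(W).
\end{equation}
Let $\Dc_2=\{i:\lambda_2\pi_{2i}>\lambda_1\pi_{1i}\}$ and let $\Dc_1$ be its complement, so that $0\in\Dc_1$. There are two cases.
\begin{itemize}
\item If $\Dc_1$ contains $1$ or $2$, the partition is admissible, and summing~\eqref{ti} gives~\eqref{target}.

\item If $1,2\in\Dc_2$, then $p_2(1)<p_1(1)$ and $p_2(2)<p_1(2)$. Choose $U'$ so that $(U',W,f_1,f_2)$ has the same pmf as $(U,W,f_1,f_2)$ and $U'\to(W,f_1,f_2)\to X$ is a Markov chain. Put $W'=(W,U')$. Then $h_i(W')=h_i(W,U)$ for $i\le2$, and $h_i(W')=h_i(W)$ for $i\ge3$. By~\eqref{layers},
\[
t_0+t_1+t_2=\lambda_1I(U';Y_1|W)+\lambda_2\sum_{i=0}^2\pi_{2i}h_i(W').
\]
The Markov chain also gives
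\[
I(U';Y_j|W)=I(U';f_1,f_2|W)-p_j(1)I(U';f_2|f_1,W)-p_j(2)I(U';f_1|f_2,W).
\]
This is at least as large for $j=2$ as for $j=1$, so $\mu(W')\ge\mu(W)+I(U';Y_1|W)$. Now use $\lambda\ge\lambda_1$, and use~\eqref{ti} for $i\ge3$. We obtain~\eqref{target} for the auxiliary $W'$ and the admissible partition $(\Dc_1\setminus\{0\},\Dc_2\cup\{0\})$.
\end{itemize}
This proves Theorem~\ref{thm:cap}.

For Proposition~\ref{prop:private}, take $\lambda_0=0$. Since $\mu(W)\le I(W;Y_1)$, we may absorb $W$ into $U$ in~\eqref{outer} and assume that $W$ is constant. The hypothesis excludes the second case, so the upper bound obtained by summing~\eqref{ti} is achievable.\hfill$\square$

\section{Channels That Are Not Forked}\label{sec:beyond}
From now on $R_0=0$, and $\Cr$ and $\Mr_k$ denote regions of pairs $(R_1,R_2)$. Theorem~\ref{thm:cap} shows that adding a common refinement of two components preserves the optimality of Marton coding. Adding a constant component does not.

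\begin{example}[Deterministic broadcast channel with erasures]\label{ex:erasure}
Let $a=(g,\xi,\eta,\zeta)$, where $g,\xi,\eta\in\F_2$ and $\zeta\in\F_2^2$. If $g=0$, let $\Nc(a)=\{(0,\xi,\eta,\zeta)\}$. If $g=1$, let
\[
\Nc(a)=\{(1,\xi,v):v\in[1:3]\}\cup\{(2,\eta,v):v\in[1:3]\}\cup\{(3,\xi,\eta,c):c\in\F_2^2\setminus\{\zeta\}\}.
\]
Thus $d(a):=|\Nc(a)|=9^g$. The input is a pair $X=(A,B)$ with $B\in\Nc(A)$, so $|\Xc|=160$. We write $G$ for the first coordinate of $A$. Receiver 1 sees $A$ with probability $p=0.66$, and receiver 2 sees $B$ with probability $q=0.99$. Otherwise each sees a constant. Note that $p=2q/3$.
\end{example}

\begin{theorem}\label{thm:three}
The three-component channel of Example~\ref{ex:erasure} satisfies $\Mr_k\subsetneq\Cr$ for every $k\ge1$.
\end{theorem}

The proof compares how closely the two regions can follow the curve $(r_1(t),r_2(t))$, where
\[
r_1(t)=p\big(H_b(t)+4\big),\qquad r_2(t)=qt\log9 .
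\]
On this curve $\Pb\{G=1\}=t$, the first message chooses $A$, and the second chooses $B$ within $\Nc(A)$ with no loss from interference. Define also
\begin{align}
\iota(t)&=H_b(t)+4\bar t+\big(2-\tfrac13\log3\big)t,\qquad
\phi(t)=H_b(t)+4-\big(\tfrac{13}3+\log3\big)t,\nonumber\\
\sigma(t)&=r_2(t)+q\,\iota(t)+\tfrac59qt=r_1(t)+r_2(t)+\tfrac q3\phi(t).\label{sigma}
\end{align}
We have $\phi(3/4)>0.37$ and $\phi(4/5)<-0.01$. The next two propositions show that $\Mr_k$ leaves the curve when $\phi$ turns negative, and that $\Cr$ stays much closer to it.

\begin{proposition}\label{prop:ach}
For all large $n$ there is $t_n\in[3/4,4/5]$ with $\phi(t_n)=-\bar p^{\,3n}/(6n)$, and
\[
\big(r_1(t_n),\ r_2(t_n)-2\bar q^{\,2n}\big)\in\Mr_{6n}.
\]
\end{proposition}

\begin{proposition}\label{prop:k}
For every $k$ there is a constant $c_k$ with the following property. Let $t\in[3/4,4/5]$ and $(R_1,R_2)\in\Mr_k$, and put
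\[
\lambda_t=\frac{3\log9}{2\log(t/\bar t)},\qquad \epsilon=\lambda_t\big(r_1(t)-R_1\big)+r_2(t)-R_2 .
\]
Then $\epsilon\ge0$ and $R_1+R_2\le\sigma(t)+c_k\epsilon^{2/5}$.
\end{proposition}

The proofs are in Appendices~\ref{app:ach} and~\ref{app:k}. What matters is that the exponent $2/5$ does not depend on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that $\Mr_k=\Cr$. Then Proposition~\ref{prop:k} applies to the pairs in Proposition~\ref{prop:ach}, with $t=t_n$ and $\epsilon=2\bar q^{\,2n}$. For all large $n$ it gives
\[
\frac{q\,\bar p^{\,3n}}{18n}\le2\bar q^{\,2n}+c_k\big(2\bar q^{\,2n}\big)^{2/5}.
\]
This is impossible, because $\bar p^{\,3}>0.039$ and $\bar q^{\,4/5}<0.026$.
\end{proof}

Let $P$ be a partial order on $[1:m]$, with $m\ge2$. Say that a BC-DCS \emph{obeys} $P$ if $f_i\preceq f_l$ whenever $i<_Pl$.

\begin{corollary}\label{cor}
The following are equivalent.
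\begin{enumerate}
\item[(i)] Every BC-DCS that obeys $P$ has $\Mr_1=\Cr$.
\item[(ii)] Every BC-DCS that obeys $P$ has $\Mr_k=\Cr$ for some $k$, which may depend on the channel.
\item[(iii)] After relabeling, $1,2<_P3<_P\dots<_Pm$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:cap} shows that (iii) implies (i), which implies (ii).

Suppose that every incomparable pair lies below all the other elements. Then there is at most one such pair, and (iii) holds. So if (iii) fails, there are incomparable $a,b$ and a third element $c$ that is not above $a$. If $b<_Pc$, this is the only relation among the three, and we put $e=b$. Otherwise we put $e=c$. In both cases the other two elements, say $e_1$ and $e_2$, are incomparable, and neither is below $e$.

On the input alphabet of Example~\ref{ex:erasure}, let $f_i$ be the tuple that includes $A$ exactly when $e_1\le_Pi$, and includes $B$ exactly when $e_2\le_Pi$. These components obey $P$. Moreover $f_{e_1}=A$, $f_{e_2}=B$, and $f_e$ is constant. With the state pmfs of Example~\ref{ex:erasure} on these three components, Theorem~\ref{thm:three} shows that (ii) fails.
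\end{proof}

The loss of single-letter Marton coding can also be large, even for the linear components that are used to model fading.

\begin{example}[Finite-field BC-DCS]\label{ex:linear}
Let $\F$ be a finite field, $X=(X_0,\dots,X_4)\in\F^5$, and $A=(X_0,X_1,X_2,X_3)$. Let
\[
Y_1=\begin{cases}A&\text{w.p. }11/20,\\0&\text{w.p. }9/20,\end{cases}\qquad
Y_2=\begin{cases}(X_0,X_1,X_4)&\text{w.p. }9/20,\\(X_0,X_2,X_4)&\text{w.p. }9/20,\\(X_0,X_1,X_2,X_3+X_4)&\text{w.p. }1/10.\end{cases}
\]
\end{example}

\begin{theorem}\label{thm:linear}
For the channel of Example~\ref{ex:linear},
\[
\max_{\Cr}\,(2R_1+R_2)=\tfrac{297}{55}\log|\F|,\qquad \max_{\Mr_1}\,(2R_1+R_2)=\tfrac{296}{55}\log|\F| .
\]
\end{theorem}
\begin{proof}
Take logarithms to base $|\F|$.

\emph{The capacity region.} By~\eqref{outer} with $W$ absorbed into $U$,
\[
2R_1+R_2\le2I(U;Y_1)+H(Y_2|U)\le\tfrac{11}{10}\big(4-H(A|U)\big)+H(A|U)+1\le\tfrac{27}5=\tfrac{297}{55}.
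\]
To attain this, use two independent uniform inputs $X,X'$, with $U=(A,A')$, $V=(X_4,X_4')$, and
\[
W=\big(X_0,\ X_0',\ X_3-X_1',\ X_3'-X_1,\ X_1+X_2-X_1'-X_2'\big).
\]
Each of $A$ and $A'$ has mutual information $1$ with $W$, and together they determine its five coordinates. Receiver 2 always learns the first two coordinates of $W$. It learns the last one when both letters are in its third state. Hence
\[
I(W;Y_1,Y_1')=2\cdot\tfrac{11}{20}\cdot\tfrac9{20}+5\big(\tfrac{11}{20}\big)^2=2.0075<2.01\le I(W;Y_2,Y_2').
\]
Next, $(W,Y_2,Y_2')$ determines $V$. Indeed, suppose the first letter is in the third state. Then $X_1+X_2$ and $W$ give $X_1'+X_2'$. The second output shows $X_1'$ or $X_2'$, so $X_1'$ is known. This gives $X_3$ and then $X_4$. The argument for $X_4'$ is symmetric. Since $I(U;V|W)=0$, we get $(11/5,1)\in\Mr_2$.

\emph{Marton's region.} As in~\cite{GGNY}, bound $\mu(W)$ by an average, here $\frac9{11}I(W;Y_1)+\frac2{11}I(W;Y_2)$. Then~\eqref{marton} gives
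\begin{align*}
2R_1+R_2&\le2I(U,W;Y_1)-\tfrac2{11}I(W;Y_1)+\tfrac2{11}I(W;Y_2)+I(V;Y_2|W)-I(U;V|W)\\
&\le H(A)+\tfrac2{11}H(Y_2)+\tfrac1{10}H(A|W)+\tfrac9{11}H(Y_2|W)-H(Y_2|V,W)-I(A;V|W),
\end{align*}
where we used $\frac{11}{10}H(A|U,W)+I(U;V|W)\ge I(A;V|W)$. Let $Z$ be $Y_2$ without its last coordinate, and let $T=(V,W)$. We have $H(A)\le4$, $H(Y_2)\le3.1$, and $H(Y_2|W)\le1+H(Z|W)$. Given the state, $Z$ is a function of $A$, so $\frac1{10}I(A;V|W)+\frac9{11}I(Z;V|W)\le I(A;V|W)$. Therefore
\[
2R_1+R_2\le\tfrac{296}{55}+\Big[\tfrac1{10}H(A|T)-\tfrac2{11}H(Z|T)-H(Y_2|Z,T)\Big].
\]
The bracket is at most zero because, with $K=(X_0,X_1,X_2)$,
\begin{align*}
\tfrac2{11}H(Z|T)&\ge\tfrac2{11}\big(\tfrac9{20}+\tfrac1{10}\big)H(K|T)=\tfrac1{10}H(K|T),\\
H(Y_2|Z,T)&\ge\tfrac1{10}\big(H(X_4|K,T)+H(X_3+X_4|K,T)\big)\ge\tfrac1{10}H(X_3|K,T).
\end{align*}
For equality, take $X$ uniform, $U=A$, and $V=X_4$. Let $W$ reveal $X_0$ and, with probability $9/11$ independently of $X$, also $X_3$. Then $I(W;Y_1)=1\le I(W;Y_2)$ and $I(V;Y_2|W)=54/55$. So $(11/5,54/55)\in\Mr_1$.
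\end{proof}

Finally, solving the problem for arbitrary components would determine the capacity region of every DM-BC to any prescribed accuracy.

\begin{theorem}\label{thm:univ}
Consider a DM-BC with alphabets $\Xc,\Yc_1,\Yc_2$ and capacity region $\Cr$. For every $n$ there is a BC-DCS with input alphabet $\Xc^n$ whose capacity region $\Cr_n$ satisfies
\[
\Cr\subseteq\tfrac1n\Cr_n\subseteq\Cr+[0,\Delta_n/n]^2,\qquad \Delta_n=|\Xc|\max_j|\Yc_j|\log(n+1)+\log e .
\]
\end{theorem}

The proof, in Appendix~\ref{app:univ}, applies the exponential construction behind the strong functional representation lemma of Li and El Gamal~\cite{LE}.

\section{Conclusion}
Marton coding achieves the capacity region of every forked BC-DCS, and no other assumption on the refinement order gives this guarantee. With three components it can fail even when any fixed number of letters is allowed. We have not determined the full capacity regions of Examples~\ref{ex:erasure} and~\ref{ex:linear}, and Theorem~\ref{thm:three} does not exclude a single-letter formula of a different kind. Does the deterministic broadcast channel with erasures have such a formula? Does Theorem~\ref{thm:univ} have an analogue with a bounded number of components?

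\appendices

\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}
For large $n$, the intermediate value theorem provides $t=t_n$. We apply~\eqref{marton} to a block of $6n$ letters, with outputs $\mathbf Y_1,\mathbf Y_2$. Write $\zeta=(\zeta',\zeta'')$.

\emph{A three-dimensional code.} Take $3n$ positions, $n$ of each type $l\in\mathbb Z_3$. The linear code $\Lc$ maps $\theta\in\F_2^3$ to the word whose entry at each position of type $l$ is
\[
(\xi,\eta,\zeta')=(\theta_l,\ \theta_{l+1}+\theta_{l+2},\ \theta_{l+1}).
\]
It has three properties, each immediate from the definition.
\begin{enumerate}
\item[(a)] Any one entry determines $\theta$.
\item[(b)] If $\theta$ has odd weight, then exactly one of $\xi,\eta$ is zero at every position.
\item[(c)] The only nonzero $\theta$ with $\xi=\eta=0$ at type $l$ has $\xi=\eta=1$ at the other two types. So $(\xi,\eta)$ at one position, together with either $\xi$ or $\eta$ at a position of another type, determines $\theta$.
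\end{enumerate}

\emph{The auxiliaries.} Let $A_1,\dots,A_{6n}$ be i.i.d., with $\Pb\{G_i=1\}=t$ and with $(\xi_i,\eta_i,\zeta_i)$ uniform and independent of $G_i$. Put $U=A^{6n}$. Let $V$ consist of pairs $V_i=(s_i,v_i)$ that are i.i.d.\ uniform on $[1:3]^2$ and independent of $U$. If $G_i=0$, there is only one choice for $B_i$. If $G_i=1$, let $B_i$ be
\[
(1,\xi_i,v_i),\quad(2,\eta_i,v_i),\quad(3,\xi_i,\eta_i,c_i)\qquad\text{for }s_i=1,2,3\text{ respectively},
\]
where $c_i$ is
\[
(\zeta_i'+1,0),\quad(\zeta_i'+1,1),\quad(\zeta_i',\zeta_i''+1)\qquad\text{for }v_i=1,2,3\text{ respectively}.
\]
Given $A_i$, the symbol $B_i$ is uniform on $\Nc(A_i)$. When $G_i=1$, the pair $(B_i,\zeta_i')$ determines $V_i$, and $\zeta_i'$ is needed only if $s_i=3$.

Let $\Ec$ be the event that at least $3n$ positions have $G_i=1$. Since $t>1/2$, we have $\Pb(\Ec)\ge1/2$. On $\Ec$, call the first $3n$ such positions \emph{coded}. Off $\Ec$, no position is coded. Let $W$ reveal
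\begin{itemize}
\item the sequence $G^{6n}$, and $A_i$ at each position with $G_i=0$;
\item the triple $(\xi_i,\eta_i,\zeta_i')$ at each uncoded position with $G_i=1$;
\item on $\Ec$, the coset of $\Lc$ that contains the word formed by the triples at the coded positions.
\end{itemize}
Given $W$, the unknown part of $U$ consists of the bits $\zeta_i''$ with $G_i=1$ and, on $\Ec$, a vector $\theta$ that locates the word in its coset. These are independent and uniform. Clearly
\begin{equation}\label{a1}
I(U;V|W)=0,\qquad I(U,W;\mathbf Y_1)=6n\,r_1(t).
\end{equation}

\emph{The rate of receiver 2.} The unerased coded positions include two different types, except with probability at most $3\bar q^{\,2n}$. When they do, property (c) shows that $(W,\mathbf Y_2)$ determines $\theta$ whenever one of them has $s_i=3$. Then $(W,\mathbf Y_2)$ determines $V_i$ at every unerased position with $G_i=1$. The same is true off $\Ec$. In the exceptional case, the three bits of $\theta$ would resolve all these $V_i$. Hence
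\begin{equation}\label{a2}
I(V;\mathbf Y_2|W)\ge6n\,r_2(t)-9\bar q^{\,2n}.
\end{equation}

\emph{The remaining sum constraint.} The $B_i$ are i.i.d.\ with entropy $t\log9+\iota(t)$, so $H(\mathbf Y_2)=6n(r_2(t)+q\,\iota(t))$. By (a),
\[
I(U;\mathbf Y_1|W)=6ntp+\Pb(\Ec)\big(3-3\bar p^{\,3n}\big).
\]
Given $V$, an unerased $B_i$ with $G_i=1$ reveals $\xi_i$, or $\eta_i$, or the triple $(\xi_i,\eta_i,\zeta_i')$, according to $s_i$. It reveals $\zeta_i''$ exactly when $s_i=v_i=3$. On $\Ec$, let $\Kc\subseteq\F_2^3$ be the random subspace of those $\theta$ whose codewords vanish in all the revealed coordinates. Then
\[
H(\mathbf Y_2|V,W)=6ntq/9+\Pb(\Ec)\big(3-\E[\dim\Kc\mid\Ec]\big).
\]
By (b), each of the four vectors of odd weight lies in $\Kc$ with probability $(\bar q+q/3)^{3n}=\bar p^{\,3n}$. Any three of them are linearly independent. So the number of them in $\Kc$ is at most $\dim\Kc$, unless $\Kc=\F_2^3$, in which case it is $\dim\Kc+1$. That case requires all coded positions to be erased. Therefore
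\[
\E[\dim\Kc\mid\Ec]\ge4\bar p^{\,3n}-\bar q^{\,3n}.
\]
The gain comes from the coefficient $4$ here, against the coefficient $3$ at receiver 1. Using $p-q/9=5q/9$, equation~\eqref{sigma}, and the value of $\phi(t)$, we get
\begin{align}
I(V,W;\mathbf Y_2)+I(U;\mathbf Y_1|W)&\ge6n\,\sigma(t)+\tfrac12\big(\bar p^{\,3n}-\bar q^{\,3n}\big)\nonumber\\
&\ge6n\,\sigma(t)+\tfrac13\bar p^{\,3n}\ \ge\ 6n\big(r_1(t)+r_2(t)\big).\label{a3}
\end{align}
By \eqref{a1}--\eqref{a3}, the stated pair satisfies all the constraints in~\eqref{marton}.\hfill$\square$

\section{Proof of Proposition~\ref{prop:k}}\label{app:k}
We first show that receiver 2 can get nearly its full rate only if $W$ almost confines $\zeta$ to two values. The obstruction is an instance of positive excess functional information in the sense of~\cite{LE}.

\begin{lemma}\label{lem}
Let $(W,V,A,B)$ be finite random variables with $B\in\Nc(A)$. Suppose that
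\[
I(A;V|W)\le\delta,\qquad \E\log d(A)+I(A;V|W)-I(V;B|W)\le\delta .
\]
Then there is a set of ``good'' pairs $(w,a)$, of probability at least $1-2500\delta$, such that for each $(w,\xi,\eta)$ the pair $(w,(1,\xi,\eta,\zeta))$ is good for at most two values of $\zeta$.
\end{lemma}
\begin{proof}
For each $w$ write $\nu_b(v)=p(v|b,w)$, chosen arbitrarily if $p(b,w)=0$. Let $Q_a(b,v)=\nu_b(v)/d(a)$ for $b\in\Nc(a)$. For pairs of positive probability define
\[
e(w,a)=D\big(p(v|a,w)\,\|\,p(v|w)\big)+D\big(p(b,v|a,w)\,\|\,Q_a\big)+H(B|V,A=a,W=w).
\]
The first term has mean $I(A;V|W)$. The other two together have mean
\[
\E\log d(A)-H(B|A,W)+I(A;V|B,W)+H(B|A,V,W)=\E\log d(A)+I(A;V|W)-I(V;B|W).
\]
So $\E\,e(W,A)\le2\delta$. Call a pair good if $e(w,a)\le1/1250$. Markov's inequality gives the bound on the probability. For a good pair, Pinsker's inequality shows that in each of the two divergences the pmfs are within $0.04$ in $\ell_1$ distance.

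Suppose that $a,a',a''$ are all good with the same $w$, have $g=1$, and differ only in their distinct last coordinates $\zeta_1,\zeta_2,\zeta_3$. Put $b=(3,\xi,\eta,\zeta_1)$ and $b'=(3,\xi,\eta,\zeta_2)$. The $V$-marginals of $Q_a$ and $Q_{a'}$ are both within $0.08$ of $p(v|w)$, and their difference is $(\nu_{b'}-\nu_b)/9$. Hence $\|\nu_b-\nu_{b'}\|_1/9\le0.16$.

Both $b$ and $b'$ belong to $\Nc(a'')$. So under $Q_{a''}$, every estimate of $B$ from $V$ errs with probability at least
\[
\tfrac19\sum_v\min\{\nu_b(v),\nu_{b'}(v)\}\ge\tfrac19-0.08 .
\]
Under $p(b,v|a'',w)$ it therefore errs with probability at least $\frac19-0.08-0.02>0.01$. But every pmf $P$ has $1-\max P\le H(P)$, so the best estimate errs with probability at most $H(B|V,A=a'',W=w)\le1/1250$. This is a contradiction.
\end{proof}

We now prove the proposition. By continuity, it suffices to treat a pair for which $(kR_1,kR_2)$ satisfies~\eqref{marton} for some $p(u,v,w,x^k)$. Denote the block outputs by $\mathbf Y_1,\mathbf Y_2$, and let $\tau=\frac1k\sum_i\Pb\{G_i=1\}$. Constants in $O(\cdot)$ depend only on $k$.

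\emph{Step 1: consequences of small $\epsilon$.} We have $p\lambda_t\ge q\log3>1$. In particular $\lambda_t>1$, so~\eqref{marton} gives
\[
k(\lambda_tR_1+R_2)\le\lambda_tI(U,W;\mathbf Y_1)+I(V;\mathbf Y_2|W)-I(U;V|W).
\]
Subadditivity and concavity give $H(\mathbf Y_1)\le k\,r_1(\tau)$. The chain rule gives $H(\mathbf Y_1|U,W)\ge pH(A^k|U,W)$. By the choice of $\lambda_t$,
\[
\lambda_tr_1(t)+r_2(t)-\lambda_tr_1(\tau)-r_2(\tau)=p\lambda_tD(\tau\|t),
\]
where $D(\tau\|t)$ is the binary divergence. Combining these facts,
\begin{equation}\label{b1}
k\epsilon\ge kD(\tau\|t)+\sum_{\Jc\subseteq[1:k]}q^{|\Jc|}\bar q^{\,k-|\Jc|}\,\epsilon_\Jc ,
\end{equation}
where $\Lambda_\Jc=\sum_{i\in\Jc}\E\log d(A_i)$ and
\[
\epsilon_\Jc=H(A^k|U,W)+I(U;V|W)+\Lambda_\Jc-I(V;B_\Jc|W).
\]
For every $\Jc$,
\begin{equation}\label{b2}
\epsilon_\Jc\ge I(A^k;V|W)+\Lambda_\Jc-I(V;B_\Jc|W)\ge\Lambda_\Jc-H(B_\Jc|A^k,W)\ge0 .
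\end{equation}
So $\epsilon\ge0$. By~\eqref{b1}, $D(\tau\|t)$ and all the $\epsilon_\Jc$ are at most $\delta:=k\epsilon/\bar q^{\,k}$. The rates are bounded, so by enlarging $c_k$ we may assume $\delta\le1$.

Taking $\Jc=\emptyset$ gives $H(A^k|U,W)\le\delta$. Averaging $\epsilon_\Jc\ge0$ over $\Jc$ then gives $I(V;\mathbf Y_2|W)-I(U;V|W)\le k\,r_2(\tau)+\delta$. The sum constraint in~\eqref{marton}, with $\mu(W)\le I(W;\mathbf Y_2)$, now yields
\begin{equation}\label{b3}
k(R_1+R_2)\le k\,r_2(\tau)+I(W;\mathbf Y_2)+I(A^k;\mathbf Y_1|W)+\delta .
\end{equation}

\emph{Step 2: passing to a memoryless channel from $A$.} Given $(W,A^k)$, draw the $\tilde B_i$ independently and uniformly from $\Nc(A_i)$. Let $\tilde{\mathbf Y}_2$ be the corresponding output of receiver 2. The divergence of the law of $(W,A^k,B^k)$ from that of $(W,A^k,\tilde B^k)$ is $\Lambda_{[1:k]}-H(B^k|A^k,W)$, which is at most $\delta$ by~\eqref{b2}.

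Two pmfs on $N$ points at $\ell_1$ distance $\gamma\le1/2$ have entropies within $\gamma\log(N/\gamma)$ of each other~\cite{CK}. With Pinsker's inequality, this gives $|H(P)-H(Q)|\le c(N)D(P\|Q)^{2/5}$ for all such pmfs $P,Q$, at any distance. Apply this to $B_\Jc$ and $\tilde B_\Jc$, both unconditionally and given $W=w$, and average over $w$ using Jensen's inequality. We obtain
\begin{equation}\label{b4}
I(W;\mathbf Y_2)\le I(W;\tilde{\mathbf Y}_2)+O(\delta^{2/5})=I(A^k;\tilde{\mathbf Y}_2)-I(A^k;\tilde{\mathbf Y}_2|W)+O(\delta^{2/5}).
\end{equation}

Consider one letter and a Markov chain $T\to A\to\tilde B$. The symbol $\tilde B$ determines $G$, and it determines $A$ if $G=0$. Given $(T,A)$, let $\tilde\zeta$ be uniform on $\F_2^2\setminus\{\zeta\}$. Conditionally on $G=1$,
\begin{equation}\label{b5}
I(A;\tilde B|T)=\tfrac13\big[H(\xi|T)+H(\eta|T)+H(\xi,\eta|T)+I(\zeta;\tilde\zeta|\xi,\eta,T)\big],
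\end{equation}
which is at most $2-\frac13\log3$. Hence $I(A_i;\tilde B_i)\le\iota(\Pb\{G_i=1\})$. By memorylessness and the concavity of $\iota$,
\begin{equation}\label{b6}
I(A^k;\tilde{\mathbf Y}_2)\le kq\,\iota(\tau).
\end{equation}

\emph{Step 3: comparing the receivers.} Let $T_i=(W,Y_1^{i-1},\tilde Y_{2,i+1}^k)$, where each output includes its state. Replacing one output at a time gives the telescoping identity
\[
I(A^k;\mathbf Y_1|W)-I(A^k;\tilde{\mathbf Y}_2|W)=\sum_{i=1}^k\big[pH(A_i|T_i)-qI(A_i;\tilde B_i|T_i)\big].
\]
Fix $i$ and drop it from the notation. Since $p<q$, the contributions of $G$ itself and of the event $G=0$ are nonpositive. On the event $G=1$, use~\eqref{b5}, $p=2q/3$, and $H(\xi|T)+H(\eta|T)\ge H(\xi,\eta|T)$. This bounds the summand by
\[
\tfrac q3\,\Pb\{G=1\}\big[H(\zeta|\xi,\eta,T,G=1)+H(\zeta|\tilde\zeta,\xi,\eta,T,G=1)\big].
\]
The bound can only increase when $T$ is replaced by $W$.

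By~\eqref{b2} with $\Jc=\emptyset$ and $\Jc=\{i\}$, Lemma~\ref{lem} applies to $(W,V,A_i,B_i)$. So $(W,A_i)$ is good except with probability $O(\delta)$. Conditioning on whether it is good, and discarding the case in which it is not, costs $O(\delta^{2/5})$. In the good case, $\zeta$ has at most two possible values given $(W,\xi,\eta)$, so the first entropy is at most $1$. If there are two values, then with probability $1/3$ the symbol $\tilde\zeta$ equals the one that $\zeta$ did not take, and this determines $\zeta$. So the second entropy is at most $2/3$. Summing over $i$,
\begin{equation}\label{b7}
I(A^k;\mathbf Y_1|W)-I(A^k;\tilde{\mathbf Y}_2|W)\le\tfrac59kq\tau+O(\delta^{2/5}).
\end{equation}

Substituting \eqref{b4}, \eqref{b6}, and \eqref{b7} into~\eqref{b3} gives $R_1+R_2\le\sigma(\tau)+O(\delta^{2/5})$. Since $D(\tau\|t)\le\delta$, Pinsker's inequality and the entropy estimate of Step~2 give $\sigma(\tau)\le\sigma(t)+O(\delta^{2/5})$. As $\delta=O(\epsilon)$, the proposition follows.\hfill$\square$

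\section{Proof of Theorem~\ref{thm:univ}}\label{app:univ}
Fix a receiver $j$, and let $P(y|x)$, for $x\in\Xc^n$ and $y\in\Yc_j^n$, be its $n$-letter channel. Let $E=(E_y)_y$ be i.i.d.\ exponential with mean one, and define the random function
\[
F(x)=\arg\min_y\,E_y/P(y|x).
\]
For each $x$, the value $F(x)$ has pmf $P(\cdot|x)$. The minimum is exponential with mean one and is independent of $F(x)$. There are only finitely many functions from $\Xc^n$ to $\Yc_j^n$, so taking $F$ as the state of receiver $j$, for $j=1,2$, defines a BC-DCS. Receivers that ignore their states see $n$ uses of the original channel. Hence $n\Cr\subseteq\Cr_n$.

For the other inclusion, fix $x,y$ with $\rho=P(y|x)>0$. Relative to the law of $E$, its conditional law given $F(x)=y$ has density $1\{F(x)=y\}/\rho$. Let $Q_{y,\rho}$ be the law of $E$ with the mean of $E_y$ changed to $\rho$. Its density is $\rho^{-1}e^{E_y-E_y/\rho}$. The divergence of the conditional law from $Q_{y,\rho}$ is therefore
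\[
\E\big[E_y/\rho-E_y\,\big|\,F(x)=y\big]\log e\le\log e .
\]
The number $\rho$ depends only on the joint type of $(x,y)$, so it has at most $(n+1)^{|\Xc||\Yc_j|}$ possible values. Let $Q_y$ be the uniform mixture of the $Q_{y,\rho}$ over these values. It does not depend on $x$, and the divergence of the conditional law from $Q_y$ is at most $\Delta_n$.

Now take a code of length $N$ for the BC-DCS, with independent messages $M_1,M_2$ and input $\mathbf X$. Given $(M_j,\mathbf X,\mathbf Y_j)$, the $N$ copies of $E$ are independent and have the conditional laws above. Let $\mathbf F$ be the state sequence. In the rest of this proof, outputs do not include the states. Comparing with the product of the laws $Q_y$, and using data processing,
\[
I(M_j;\mathbf F|\mathbf Y_j)\le N\Delta_n .
\]
For a sequence of reliable codes, Fano's inequality then gives $NR_j\le I(M_j;\mathbf Y_j)+N\Delta_n+o(N)$. Here $\mathbf Y_j$ is the output of $nN$ uses of the original channel. By~\eqref{marton} with $U=M_1$, $V=M_2$, and $W$ constant,
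\[
\tfrac1{nN}\big(I(M_1;\mathbf Y_1),\,I(M_2;\mathbf Y_2)\big)\in\Cr .
\]
Letting $N\to\infty$ gives $\frac1n\Cr_n\subseteq\Cr+[0,\Delta_n/n]^2$.\hfill$\square$

\end{document}
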